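\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=25.4mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
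\newcommand{\xiG}{\xi_{\mathrm{G}}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Chatterjee's rank correlation under multivariate Student-$t$\\ and elliptical dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee's rank correlation $\xi$ measures how strongly a response depends functionally on its predictors. For Student-$t$ dependence and a single predictor, Fuchs recently expressed $\xi$ through hypergeometric functions, proved its monotonicity in both parameters, and derived sharp bounds. We obtain these results for any number $p$ of predictors. We give a hypergeometric representation and an arcsine representation of $\xi$, prove that it is strictly decreasing in the degrees of freedom for every $p$, and determine its exact range. We then ask which of these properties hold for all elliptical distributions. Strict monotonicity in the multiple correlation $\rho$ does, in every dimension and without any regularity condition on the radial law. The sharp upper bound becomes $\frac14+\frac{3}{2\pi}\arcsin\rho$, and $\frac14+\frac{3}{2\pi}\arcsin(\rho^2)$ for Gaussian scale mixtures. The Gaussian lower bound, valid for all Student-$t$ models, fails for every $0<\rho<1$ already among scale mixtures of two Gaussian distributions.
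\end{abstract}

\section{Introduction}\label{sec:intro}

Student-$t$ and, more generally, elliptical copulas describe random vectors whose components share a random scale. Because of this scale, a predictor can be informative about a response with which it is uncorrelated. A coefficient that detects such dependence was proposed by Dette, Siburg and Stoimenov \cite{DSS} and Chatterjee \cite{Chatterjee}, and was extended to a vector $\XX=(X_1,\dots,X_p)$ of predictors by Azadkia and Chatterjee \cite{AC}. If the response $Y$ has a continuous distribution function $F$, and $F(y\mid\XX)=\PP(Y\le y\mid\XX)$, it equals
\begin{equation}\label{eq:xi}
 \xi(Y,\XX)=6\int_\R \Var\big(F(y\mid\XX)\big)\dd F(y)
 =1-6\int_\R\E\big[F(y\mid\XX)(1-F(y\mid\XX))\big]\dd F(y).
\end{equation}
It is $0$ exactly under independence and $1$ exactly when $Y$ is a function of $\XX$. Its use in variable selection \cite{AC} rests on comparing predictor sets of different sizes, so its values for $p>1$ are of direct interest.

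Suppose that $(\XX,Y)$ is elliptical with positive definite scale matrix $\Sigma$, partitioned according to $\XX$ and $Y$, and let
\begin{equation}\label{eq:rho}
 \rho=\big(\Sigma_{21}\Sigma_{11}^{-1}\Sigma_{12}/\Sigma_{22}\big)^{1/2}\in[0,1)
\end{equation}
be the multiple correlation. For $p=1$ this is the modulus of the usual correlation parameter. In the Gaussian case, Ansari and Fuchs \cite[Proposition~2.7]{AFmulti} showed that, for every $p$, the coefficient is
\begin{equation}\label{eq:gauss}
 \xiG(\rho)=\frac3\pi\arcsin\Big(\frac{1+\rho^2}{2}\Big)-\frac12 .
\end{equation}
For multivariate Student-$t$ distributions they proved continuity of $\xi$ in the parameters \cite[Corollary~5.3]{AFcont} and a comparison result in the conditional convex order \cite[Theorem~4.1]{AForder}. The work closest to ours is that of Fuchs \cite{Fuchs}, who treats the Student-$t$ copula with $\nu$ degrees of freedom and $p=1$. He represents $\xi$ by two ${}_4F_3$ series, proves that it increases strictly in $\rho$ and decreases strictly in $\nu$, and deduces the sharp bounds $\xiG(\rho)<\xi<\frac14+\frac{3}{\pi^2}(\arcsin\rho)^2$.

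Our first contribution is the value of $\xi$ for every $p$. In contrast to \eqref{eq:gauss}, it depends on $p$. Theorem~\ref{thm:hyp} gives a hypergeometric representation that reduces to the one in \cite{Fuchs} for $p=1$ and is algebraic in $\rho$ when $\nu+p$ is even. Theorem~\ref{thm:arcsin} gives a formula without exceptional parameter values, in which two independent random factors are inserted into \eqref{eq:gauss}. Both results come from a factorization that separates the law of the random scale, governed by $\nu$, from the conditional law of the response, governed by $\nu+p$.

Our second contribution is strict monotonicity in $\nu$ for every $p$ (Theorem~\ref{thm:nu}). Two effects compete here. As $\nu$ grows, the scale varies less, which lowers $\xi$, while $\nu+p$ grows, which raises it. We write the derivative in $\nu$ as a sum of a nonnegative and a positive term. The argument differs from the stochastic comparison used in \cite{Fuchs} and covers $p=1$ as well. Sharp bounds in every dimension follow.

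Finally, we drop the Student-$t$ assumption. Theorem~\ref{thm:ellmono} shows that $\xi$ is strictly increasing in $\rho$ in every elliptical family, although the conditional convex order can fail in this generality. Theorem~\ref{thm:ellupper} gives the sharp upper bounds. The Student-$t$ results suggest that the Gaussian distribution minimizes $\xi$ for given $\rho$, and Theorem~\ref{thm:notmin} disproves this. We do not determine the infimum over all elliptical distributions. Table~\ref{tab} summarizes the bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\toprule
Class of models & Infimum of $\xi$ & Supremum of $\xi$ & Reference\\
\midrule
Student-$t$, $p=1$ & $\xiG(\rho)$ & $\frac14+\frac3{\pi^2}(\arcsin\rho)^2$ & \cite{Fuchs}\\
Student-$t$, any fixed $p$ & $\xiG(\rho)$ & $\xi_p(0,\rho)$, see \eqref{eq:nu0} & Corollary~\ref{cor:bounds}\\
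Student-$t$, all $p$ together & $\xiG(\rho)$ & $\frac14+\frac3{2\pi}\arcsin(\rho^2)$ & Corollary~\ref{cor:bounds}\\
Gaussian scale mixtures, any fixed $p$ & less than $\xiG(\rho)$ & $\frac14+\frac3{2\pi}\arcsin(\rho^2)$ & Theorems~\ref{thm:ellupper}, \ref{thm:notmin}\\
Elliptical, any fixed $p$ & less than $\xiG(\rho)$ & $\frac14+\frac3{2\pi}\arcsin\rho$ & Theorems~\ref{thm:ellupper}, \ref{thm:notmin}\\
\bottomrule
\end{tabular}
\caption{Extreme values of $\xi$ for a given multiple correlation $0<\rho<1$.}
\label{tab}
\end{table}

Section~\ref{sec:t} states the results for Student-$t$ copulas and Section~\ref{sec:ell} those for general elliptical copulas. Their proofs occupy Sections~\ref{sec:proofT} and~\ref{sec:proofE}.

\section{Chatterjee's rank correlation for the multivariate Student-$t$ copula}\label{sec:t}

With continuous margins, $\xi$ depends only on the copula \cite{AFmulti}, so we may work with the elliptical distribution itself. An invertible affine map of $\XX$ and an increasing affine map of $Y$ leave \eqref{eq:xi} unchanged and bring the model into the standard form
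\begin{equation}\label{eq:standard}
 Y=\rho X_1+\sqrt{1-\rho^2}\,Z,\qquad (\XX,Z)\text{ spherically distributed in }\R^{p+1}.
\end{equation}
Here $Y$, $X_1$ and $Z$ have the same distribution function $F$, which does not depend on $\rho$. For the Student-$t$ copula with $\nu>0$ degrees of freedom we take $(\XX,Z)=(\NN,N_0)/\sqrt S$, where $(\NN,N_0)$ is standard normal and $S\sim\chi^2_\nu$ is independent of it. We write
\[
 \xi_p(\nu,\rho)=\xi(Y,\XX),\qquad n=\nu+p .
\]
For $m>0$, let $c_m=1/\B(\frac12,m)$, and let $H_m$ be the distribution function with density $c_m(1+t^2)^{-m-1/2}$. The joint density of $(\XX,Z)$ is proportional to $(1+|\mathbf x|^2+z^2)^{-(n+1)/2}$, which gives the following well-known fact; see \cite{Ding}.

\begin{proposition}[Conditional distribution]\label{prop:cond}
In the Student-$t$ model,
\[
 F(y\mid\XX)=H_{n/2}\bigg(\frac{y-\rho X_1}{\sqrt{(1-\rho^2)(1+|\XX|^2)}}\bigg).
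\]
\end{proposition}

\subsection{Explicit representations}

We use the notation of \cite{DLMF} for rising factorials and hypergeometric series. Put
\[
 d(x)=\frac{\Gamma(x+\frac12)\,\Gamma(2x)}{\Gamma(x)\,\Gamma(2x+\frac12)},\qquad
 \kappa_{\nu,p}=\frac{d(\nu/2)}{d((n-1)/2)},
\]
and, for $\nu\notin\{\frac12,\frac32,\dots\}$,
\begin{align*}
 \mathcal A_{\nu,p}(z)&={}_4F_3\big(\tfrac12,\tfrac12,\tfrac{\nu+1}2,1-\tfrac n2;\ \tfrac32,\nu+\tfrac12,\tfrac32-n;\ z\big),\\
 \mathcal B_{\nu,p}(z)&={}_4F_3\big(n,n,\tfrac{n+1}2,n+\tfrac\nu2;\ n+\tfrac12,n+1,n+\nu;\ z\big),\\
 e_{\nu,p}&=\frac{3\sin(\pi n/2)\,\Gamma(\frac{n+1}2)^2\,\Gamma(\frac12-n)\,\Gamma(\nu)\,\Gamma(n+\frac\nu2)}{\pi^{5/2}\,n\,\Gamma(\frac\nu2)\,\Gamma(n+\nu)} .
\end{align*}

\begin{theorem}[Hypergeometric representation]\label{thm:hyp}
Let $p\in\N$, let $\nu>0$ with $\nu\notin\{\frac12,\frac32,\dots\}$, and let $0<\rho<1$. Then
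\begin{equation}\label{eq:hyp}
 \xi_p(\nu,\rho)=1-\frac{3\kappa_{\nu,p}}{\pi}\sqrt{1-\rho^2}\;\mathcal A_{\nu,p}(1-\rho^2)-e_{\nu,p}\,(1-\rho^2)^{n}\,\mathcal B_{\nu,p}(1-\rho^2).
\end{equation}
At $\rho=0$ and at half-integer $\nu$, the value $\xi_p(\nu,\rho)$ is the limit of the right-hand side.
\end{theorem}

For $p=1$ we have $\kappa_{\nu,1}=1$, and the duplication formula for $\Gamma$ turns \eqref{eq:hyp} into \cite[Theorem~2.2]{Fuchs}. For $p\ge2$ the two series may diverge separately at $\rho=0$. If $n$ is even, then $e_{\nu,p}=0$ and the first series terminates.

\begin{corollary}[Closed form for even $\nu+p$]\label{cor:even}
If $\nu+p=2k$ with $k\in\N$, then for $0\le\rho<1$
\[
 \xi_p(\nu,\rho)=1-\frac{3\kappa_{\nu,p}}{\pi}\sum_{j=0}^{k-1}\frac{(\frac12)_j^2\,(\frac{\nu+1}2)_j\,(1-k)_j}{(\frac32)_j\,(\nu+\frac12)_j\,(\frac32-2k)_j\,j!}\,(1-\rho^2)^{j+1/2}.
\]
\end{corollary}

\begin{example}[Two and three predictors]
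We have
\[
 \xi_2(2,\rho)=1-\frac{78-3\rho^2}{80}\sqrt{1-\rho^2},\qquad
 \xi_3(1,\rho)=1-\frac{47-2\rho^2}{16\pi}\sqrt{1-\rho^2}.
\]
Thus $\xi_2(2,0)=0.025$ and $\xi_3(1,0)\approx0.065$, to be compared with $\xi_1(2,0)\approx0.017$ and $\xi_1(1,0)\approx0.045$ from \cite{Fuchs}.
\end{example}

The next two representations hold for all parameter values. The real part of the principal arcsine,
$\re\arcsin z=\arcsin\big(\frac12|z+1|-\frac12|z-1|\big)$,
is a bounded continuous function on $\mathbb C$. Let $U_\nu$ have density proportional to $(1-u^2)^{\nu/2-1}$ on $(-1,1)$, and let $T_n$ be independent of $U_\nu$ with distribution function $H_{n/2}$.

\begin{theorem}[Arcsine and integral representations]\label{thm:arcsin}
For all $p\in\N$, $\nu>0$ and $0\le\rho<1$,
\begin{equation}\label{eq:arcsin}
 \xi_p(\nu,\rho)=\frac3\pi\,\E\Big[\re\arcsin\Big(1-\frac{1-\rho^2}{2}\,(1+U_\nu)(1+iT_{\nu+p})\Big)\Big]-\frac12 .
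\end{equation}
Moreover, with $m=n/2$, $h=1-\rho^2$ and the regularized incomplete beta function $I_x$,
\begin{equation}\label{eq:oneint}
 \xi_p(\nu,\rho)=1-\frac{6c_m^2\sqrt h}{m}\int_0^1{}_2F_1\big(\tfrac12,1-m;m+1;1-hz^2\big)\,\big(1-I_{z^2}(\tfrac\nu2,\tfrac\nu2)\big)\dd z .
\end{equation}
\end{theorem}

Replacing $U_\nu$ and $T_{\nu+p}$ by zero in \eqref{eq:arcsin} gives \eqref{eq:gauss}. The case $p=1$ of \eqref{eq:oneint} is in \cite{Fuchs}.

\subsection{Monotonicity and continuity in the parameters}

In \eqref{eq:arcsin} we have $\E U_\nu^2=1/(\nu+1)$ and, for $n>2$, $\E(iT_n)^2=-1/(n-2)$. The two factors thus act in opposite directions, and their effects cancel to first order in $1/\nu$. Their combined effect nevertheless has a fixed sign.

\begin{theorem}[Strict monotonicity in the degrees of freedom]\label{thm:nu}
For every $p\in\N$ and $0\le\rho<1$, the function $\nu\mapsto\xi_p(\nu,\rho)$ is differentiable on $(0,\infty)$ with strictly negative derivative.
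\end{theorem}

\begin{proposition}[Correlation, dimension and continuity]\label{prop:other}
The value $\xi_p(\nu,\rho)$ is strictly increasing in $p$, and it is a strictly increasing and strictly convex function of $\rho^2$. It is jointly continuous in $(\nu,\rho)$ and tends to $1$ as $\rho\to1$.
\end{proposition}

For continuity and for comparisons in $\rho$, see also the results of \cite{AFcont,AForder} mentioned in the introduction.

\begin{remark}[Consequences and a limitation]\label{rem:ccx}
(i) The conditional dependence coefficient of \cite{AC} for additional predictors $\mathbf W$ is $(\xi(Y,(\XX,\mathbf W))-\xi(Y,\XX))/(1-\xi(Y,\XX))$. Theorem~\ref{thm:arcsin} makes it explicit under every Student-$t$ copula. By Proposition~\ref{prop:other} it is positive even if $\mathbf W$ leaves $\rho$ unchanged.

(ii) The conditional convex order of \cite{AForder} compares $F(y\mid\XX)$ in convex order, quantile by quantile, and hence orders the integrand in \eqref{eq:xi}. For $\rho>0$, Theorem~\ref{thm:nu} cannot be strengthened to this order. At the median $y=0$, the variance of $F(y\mid\XX)$ becomes strictly \emph{larger} when $\nu$ is replaced by $\nu+1$. This is shown after the proof of Proposition~\ref{prop:other}.
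\end{remark}

\subsection{Limiting cases}

\begin{theorem}[Limits]\label{thm:limits}
Let $0\le\rho<1$. Then $\xi_p(\nu,\rho)\to\xiG(\rho)$ as $\nu\to\infty$, and
\begin{align}
 \xi_p(0,\rho):=\lim_{\nu\to0}\xi_p(\nu,\rho)&=\frac14+\frac3{2\pi}\,\E\big[\re\arcsin\big(\rho^2+i(1-\rho^2)T_p\big)\big],\label{eq:nu0}\\
 \xi_\infty(\nu,\rho):=\lim_{p\to\infty}\xi_p(\nu,\rho)&=\frac3\pi\,\E\Big[\arcsin\Big(1-\frac{1-\rho^2}2(1+U_\nu)\Big)\Big]-\frac12 .\notag
\end{align}
Further, $\xi_2(0,\rho)=1-\frac34\sqrt{1-\rho^2}$ and $\lim_{p\to\infty}\xi_p(0,\rho)=\frac14+\frac3{2\pi}\arcsin(\rho^2)$.
\end{theorem}

The value $\xi_\infty(4,0)=\frac4\pi-\frac54$ also occurs in the work of Siburg \cite{Siburg}, as an upper bound for volatility models with Gaussian innovations and $t_4$ margins. Combining Theorems~\ref{thm:nu} and~\ref{thm:limits} with Proposition~\ref{prop:other} gives the exact range.

\begin{corollary}[Sharp bounds and identifiability]\label{cor:bounds}
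For $p\in\N$ and $0\le\rho<1$, the map $\nu\mapsto\xi_p(\nu,\rho)$ is a decreasing homeomorphism of $(0,\infty)$ onto $(\xiG(\rho),\xi_p(0,\rho))$. In particular, $\Sigma$ and $\xi(Y,\XX)$ determine $\nu$. As both $p$ and $\nu$ vary, the values of $\xi_p(\nu,\rho)$ fill exactly the interval
\[
 \Big(\xiG(\rho),\ \frac14+\frac3{2\pi}\arcsin(\rho^2)\Big).
\]
\end{corollary}

\section{Elliptical dependence}\label{sec:ell}

We now allow any spherical law in \eqref{eq:standard} that has no atom at the origin, which is the condition for continuous margins. Thus $(\XX,Z)=R_0\mathbf U$, where $\mathbf U$ is uniform on the unit sphere of $\R^{p+1}$ and $R_0>0$ is independent of $\mathbf U$; see \cite{FKN}. The radial variable $R_0$ need not have a density or any moments. The model is a \emph{Gaussian scale mixture} if $(\XX,Z)=V(\NN,N_0)$ with an independent $V>0$.

\begin{theorem}[Strict monotonicity in the correlation parameter]\label{thm:ellmono}
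For every $p\in\N$ and every law of $R_0$, the coefficient $\xi(Y,\XX)$ is strictly increasing in $\rho\in[0,1)$.
\end{theorem}

The difficult case is $p=1$, where the margins need not be unimodal. The next example shows that the integrand in \eqref{eq:xi} need not increase with $\rho$, so the theorem cannot be derived from the conditional convex order.

\begin{example}[Two concentric ellipses]
Let $p=1$ and let $R_0$ be uniform on $\{1,2\}$. Then
\[
 w(x):=\PP(R_0=2\mid X=x)=\frac{\sqrt{1-x^2}}{\sqrt{1-x^2}+\sqrt{4-x^2}},\qquad |x|<1.
\]
Let $0<\rho<\frac12$ and let $y\uparrow2$. The event $\{Y>y\}$ is an arc of the outer circle that shrinks to a point with $X=2\rho$, and on it $\PP(Y>y\mid X)=w(X)/2$. Hence $\Var(F(y\mid X))/\PP(Y>y)\to w(2\rho)/2$. This limit is strictly decreasing in $\rho$.
\end{example}

\begin{theorem}[Sharp upper bounds]\label{thm:ellupper}
Let $p\in\N$ and $0\le\rho<1$. The supremum of $\xi(Y,\XX)$ over all elliptical models with multiple correlation $\rho$ is
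\[
 \frac14+\frac3{2\pi}\arcsin\rho .
\]
The supremum over all Gaussian scale mixtures is $\frac14+\frac3{2\pi}\arcsin(\rho^2)$.
\end{theorem}

For $p=1$, Kendall's tau satisfies $|\tau|=\frac2\pi\arcsin\rho$ \cite{LMS}, so the first bound reads $\xi\le\frac14+\frac34|\tau|$. Rockel \cite{Rockel} obtained the same inequality for stochastically increasing copulas, a class that does not contain the Student-$t$ copulas. For $p=1$ and $\rho=0$, the bound $\frac14$ also follows from \cite[Theorem~2.4 and Proposition~2.5]{Siburg}.

\begin{theorem}[The Gaussian copula is not minimal]\label{thm:notmin}
Let $p\in\N$ and $0<\rho<1$. For every sufficiently large $s$ there is $\varepsilon_0>0$ such that the mixture $(1-\varepsilon)N(\mathbf0,\Sigma)+\varepsilon N(\mathbf0,s\Sigma)$ satisfies $\xi(Y,\XX)<\xiG(\rho)$ whenever $0<\varepsilon<\varepsilon_0$.
\end{theorem}

Adding a random scale can therefore lower $\xi$. The lower bound in Corollary~\ref{cor:bounds} depends on the particular mixing law of the Student-$t$ family.

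\section{Proofs of Section~\ref{sec:t}}\label{sec:proofT}

Throughout this section,
\[
 h=1-\rho^2,\qquad a=\frac\nu2,\qquad m=\frac n2>\frac12,\qquad b=m-\frac12\ge a,\qquad \gamma=2m-\frac12,
\]
and $J(h)=(1-\xi_p(\nu,\rho))/3$. We write $\beta(\cdot,\cdot)$ and $\beta'(\cdot,\cdot)$ for the beta and beta-prime distributions, and $\psi$ for the digamma function. Let $\omega$ have density $c_{m-1/2}(1-w^2)^{m-3/2}$ on $(-1,1)$, and define $K_m(0)=0$ and
\[
 K_m(s)=2\,\E\big[H_m(\lambda\omega)(1-H_m(\lambda\omega))\big],\qquad \lambda=\sqrt{1/s-1},\quad 0<s\le1 .
\]
By dominated convergence, $K_m$ is continuous on $[0,1]$. The following factorization is the basis for all representations.

\begin{lemma}\label{lem:fact}
With $B\sim\beta(a,a)$, we have $J(h)=\E K_m(hB)$.
\end{lemma}

\begin{proof}
Let $\tilde Y=\tilde N/\tilde S^{1/2}$ be an independent copy of $Y$, with $\tilde N$ standard normal and $\tilde S\sim\chi^2_\nu$, and put $V=(\tilde Y-\rho X_1)/\sqrt{1+|\XX|^2}$. By \eqref{eq:xi} and Proposition~\ref{prop:cond},
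\[
 J(h)=2\,\E\big[H_m(V/\sqrt h)(1-H_m(V/\sqrt h))\big],
\]
and this depends only on the law of $V^2$. Given $\XX$, the variable $S$ is gamma distributed with shape $m$ and rate $(1+|\XX|^2)/2$. Hence $Q=S(1+|\XX|^2)$ is $\chi^2_n$ distributed and independent of $V$. Now
\[
 \sqrt Q\,V=\tilde N\sqrt{S/\tilde S}-\rho N_1 .
\]
Given $(S,\tilde S)$, the right-hand side is centered normal with variance $S/\tilde S+\rho^2=1/B-h$, where $B=\tilde S/(S+\tilde S)\sim\beta(a,a)$. Since $\omega^2\sim\beta(\frac12,m-\frac12)$, the product of independent copies of $Q$ and $\omega^2$ is $\chi^2_1$ distributed. Thus
\[
 Q\,V^2\eqd Q\,\omega^2\,(1/B-h),
\]
with independent factors on each side. The characteristic function $2^{it}\Gamma(m+it)/\Gamma(m)$ of $\log Q$ has no zeros, so $Q$ can be cancelled. We obtain $V^2/h\eqd\omega^2(1/(hB)-1)$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:K}
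Let $W\sim\beta(\frac12,m+\frac12)$ and $D\sim\beta'(\frac12,\gamma)$. For $0<s<1$ and $\lambda^2=1/s-1$,
\begin{align}
 K_m'(s)&=\frac{c_m^2}{ms}\,\E(1+\lambda^2W)^{-2m}\label{eq:K1}\\
 &=\frac{c_m^2}{m\sqrt s}\,{}_2F_1\big(\tfrac12,1-m;m+1;1-s\big)\label{eq:K2}\\
 &=\frac{1}{2\pi d(b)\sqrt s}\,\E(1+sD)^{m-1}.\label{eq:K3}
\end{align}
The function $K_m$ is strictly increasing and strictly concave on $[0,1]$, and hence so is $J$ on $(0,1]$.
\end{lemma}

\begin{proof}
Put $\tilde H=2H_m-1$, so that $K_m=\frac12-\frac12\E\tilde H(\lambda\omega)^2$ and
\[
 \frac{\mathrm dK_m}{\mathrm d\lambda}=-2c_mc_{m-1/2}\int_{-1}^1\tilde H(\lambda w)\,\frac{w(1-w^2)^{m-3/2}}{(1+\lambda^2w^2)^{m+1/2}}\dd w .
\]
The fraction in the integrand equals
\[
 -\frac1{(2m-1)(1+\lambda^2)}\,\frac{\mathrm d}{\mathrm dw}\Big(\frac{1-w^2}{1+\lambda^2w^2}\Big)^{m-1/2}.
\]
Integration by parts produces no boundary terms. Using $c_{m-1/2}\B(\frac12,m+\frac12)=(2m-1)/(2m)$, we get
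\[
 \frac{\mathrm dK_m}{\mathrm d\lambda}
 =-\frac{4c_m^2c_{m-1/2}\,\lambda}{(2m-1)(1+\lambda^2)}\int_{-1}^1\frac{(1-w^2)^{m-1/2}}{(1+\lambda^2w^2)^{2m}}\dd w
 =-\frac{2\lambda}{1+\lambda^2}\cdot\frac{c_m^2}{m}\,\E(1+\lambda^2W)^{-2m}.
\]
As $\mathrm d\log s/\mathrm d\lambda=-2\lambda/(1+\lambda^2)$, this is \eqref{eq:K1}. The expectation in \eqref{eq:K1} is ${}_2F_1(\frac12,2m;m+1;-\lambda^2)$ by Euler's integral, and Pfaff's transformation \cite[15.8.1]{DLMF} gives \eqref{eq:K2}. Substituting $W=st/(1+st)$ in the same expectation gives
\[
 K_m'(s)=\frac{c_m^2}{m\,\B(\frac12,m+\frac12)\sqrt s}\int_0^\infty w_s(t)\dd t,\qquad w_s(t)=\frac{(1+st)^{m-1}}{\sqrt t\,(1+t)^{2m}} .
\]
This is \eqref{eq:K3}, because
\begin{equation}\label{eq:const}
 \frac{c_m^2}{m}\,\frac{\B(\frac12,\gamma)}{\B(\frac12,m+\frac12)}=\frac{c_m^2}{m}\,\frac{\Gamma(m+1)\Gamma(\gamma)}{\Gamma(m+\frac12)\Gamma(2m)}=\frac1{2\pi d(b)} .
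\end{equation}

Clearly $K_m'>0$. Up to a positive factor, $K_m''(s)$ equals $\int_0^\infty w_s(t)\big[(m-1)\frac{st}{1+st}-\frac12\big]\dd t$. Add to this the identity
\[
 0=\int_0^\infty(tw_s(t))'\dd t=\int_0^\infty w_s(t)\Big[\frac12-2m\frac t{1+t}+(m-1)\frac{st}{1+st}\Big]\dd t .
\]
The sum is $2\int_0^\infty w_s(t)\big[(m-1)\frac{st}{1+st}-m\frac t{1+t}\big]\dd t$, which is negative for $s\le1$. The assertion about $J$ follows from Lemma~\ref{lem:fact}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:arcsin}}]
By Lemma~\ref{lem:fact}, $J(h)=\int_0^hK_m'(s)\PP(B>s/h)\dd s$. Inserting \eqref{eq:K2} and substituting $s=hz^2$ gives \eqref{eq:oneint}.

Next, put $\zeta=(1+iT_n)/2$ and $\hat K(s)=\frac1\pi\E\re\arccos(1-2s\zeta)$. This function is continuous on $[0,1]$, and $\hat K(0)=0$. For $0<s<1$,
\[
 s\,\frac{\partial}{\partial s}\arccos(1-2s\zeta)=\zeta^{1/2}(1+\lambda^2-\zeta)^{-1/2},
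\]
which has modulus at most one, so we may differentiate under the expectation. Euler's integral gives
\[
 z^{-m-1/2}(z+\lambda^2)^{-1/2}=\E(z+\lambda^2W)^{-m-1}\qquad(\re z>0),
\]
and Cauchy's beta integral \cite[\S5.12]{DLMF} gives
\[
 \frac1{2\pi}\int_\R(\tfrac12+iy)^{-m}(c-\tfrac12-iy)^{-m-1}\dd y=\frac{\Gamma(2m)}{\Gamma(m)\Gamma(m+1)}\,c^{-2m}\qquad(c\ge1).
\]
Since $1+T_n^2=4\zeta(1-\zeta)$, these two identities and Fubini's theorem yield
\begin{align*}
 s\hat K'(s)&=\frac{c_m}{4^m\pi}\re\int_\R(\tfrac12+iy)^{-m}(\tfrac12-iy)^{-m-1/2}(\tfrac12-iy+\lambda^2)^{-1/2}\dd y\\
 &=\frac{2c_m\Gamma(2m)}{4^m\Gamma(m)\Gamma(m+1)}\,\E(1+\lambda^2W)^{-2m}.
\end{align*}
By the duplication formula the constant is $c_m^2/m$. Thus $\hat K=K_m$ by \eqref{eq:K1}. Now \eqref{eq:arcsin} follows from Lemma~\ref{lem:fact}, since $2B\eqd1+U_\nu$ and $\arccos=\frac\pi2-\arcsin$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hyp} and Corollary~\ref{cor:even}}]
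As in the bivariate case \cite{Fuchs}, we apply Gauss's connection formula \cite[15.10.21]{DLMF}, here to \eqref{eq:K2}. It applies because $n-\frac12$ is not an integer. With \eqref{eq:const} and the reflection formula, it gives
\begin{align*}
 K_m'(s)={}&\frac{s^{-1/2}}{2\pi d(b)}\,{}_2F_1\big(\tfrac12,1-m;\tfrac32-n;s\big)\\
 &+\frac{\sin(\pi m)\Gamma(m+\frac12)^2\Gamma(\frac12-n)}{\pi^{5/2}}\,s^{n-1}\,{}_2F_1\big(m+\tfrac12,n;n+\tfrac12;s\big).
\end{align*}
Both series converge uniformly on $[0,h]$, as $h<1$. Integrate term by term from $0$ to $hB$ and take expectations, using
\[
 \frac1{2j+1}=\frac{(\frac12)_j}{(\frac32)_j},\qquad \frac{n}{n+j}=\frac{(n)_j}{(n+1)_j},
\]
\[
 \E B^{j+1/2}=d(a)\frac{(a+\frac12)_j}{(2a+\frac12)_j},\qquad
 \E B^{n+j}=\frac{\Gamma(2a)\Gamma(n+a)}{\Gamma(a)\Gamma(n+2a)}\,\frac{(n+a)_j}{(n+2a)_j}.
\]
The result is \eqref{eq:hyp}. The right-hand side of \eqref{eq:arcsin} is continuous in $(\nu,\rho)\in(0,\infty)\times[0,1]$, since the laws of $U_\nu$ and $T_n$ are weakly continuous in $\nu$. This gives the statement on limits, and also the case $\rho=0$ of the corollary.
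\end{proof}

We turn to the derivative in $\nu$. For $c>0$ define
\[
 \cD_c\phi(x)=\int_0^1\frac{\phi(x)-\phi(xu)}{1-u}\,u^{c-1}\dd u,\qquad
 \cU_c\phi(x)=\int_0^1\frac{\phi(x/u)-\phi(x)}{1-u}\,u^{c-1}\dd u .
\]
Both operators commute with dilations of the argument, and $\cD_cx^z=(\psi(c+z)-\psi(c))x^z$ for $z\ge0$. If $\phi\in C^1[0,\infty)$ and $|x\phi'(x)|\le C(1+x)^q$ with $q\ge0$, then
\begin{equation}\label{eq:dom}
 |\phi(x)-\phi(xu)|\le C(1+x)^q\log(1/u),\qquad |\phi(x/u)-\phi(x)|\le C(1+x)^qu^{-q}\log(1/u).
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\phi$ be as above, $B^*_a\sim\beta(a+\frac12,a)$ and $D_c\sim\beta'(\frac12,c)$, where $a>0$ and $c>q$. Then
\[
 \partial_a\E\phi(B_a^*)=\E\big[(\cD_{a+1/2}-2\cD_{2a+1/2})\phi(B_a^*)\big],\qquad
 \partial_c\E\phi(D_c)=-\E\big[\cU_c\phi(D_c)\big].
\]
\end{lemma}

\begin{proof}
Both derivatives exist, by differentiating the densities. The first identity holds for monomials, because $\E(B_a^*)^k=(a+\frac12)_k/(2a+\frac12)_k$. Both of its sides are continuous linear functionals on $C^1[0,1]$, so it holds for all $\phi$.

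For the second, $D_c$ has the law of $D_{c+\varepsilon}$ divided by an independent $\beta(c,\varepsilon)$ variable. Hence
\[
 \E\phi(D_c)-\E\phi(D_{c+\varepsilon})=\frac1{\B(c,\varepsilon)}\,\E\int_0^1\frac{\phi(D_{c+\varepsilon}/u)-\phi(D_{c+\varepsilon})}{1-u}\,u^{c-1}(1-u)^\varepsilon\dd u .
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$, so that $\varepsilon\B(c,\varepsilon)\to1$. Dominated convergence applies by \eqref{eq:dom}, since for $\varepsilon\le1$ the density of $D_{c+\varepsilon}$ is at most a constant times that of $D_c$.
\end{proof}

For integrable $\delta(u)u^{c-1}$, the substitution $u\mapsto\sqrt u$ in the second term gives
\begin{equation}\label{eq:sqrt}
 \int_0^1\delta(u)\big(u^{c-1}-2u^{2c-1}\big)\dd u=\int_0^1\big(\delta(u)-\delta(\sqrt u)\big)u^{c-1}\dd u .
\end{equation}
If $\delta$ is nonincreasing, this quantity is therefore nonnegative and nonincreasing in $c$. We will also use Frullani's formula
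$\int_0^\infty(\chi(cw)-\chi(w))\,\mathrm dw/w=(\chi(\infty)-\chi(0))\log c$
for bounded continuous monotone $\chi$.

\begin{lemma}\label{lem:pos}
Let $m>\frac12$, $\gamma=2m-\frac12$ and $g(x)=(1+x)^{m-1}$. Then, for all $x>0$,
\[
 \Delta(x):=g(x)\log(1+x)+\cD_mg(x)-2\cD_\gamma g(x)-2\cU_\gamma g(x)>0 .
\]
\end{lemma}

\begin{proof}
\emph{Case $\frac12<m\le1$.} Here $g$ is nonincreasing, so $\cD_\gamma g\le0$ and $\cU_\gamma g\le0$. Moreover,
\[
 -\frac{\cD_mg(x)}{g(x)}=\int_0^1\Big[\Big(\frac{1+x}{1+xu}\Big)^{1-m}-1\Big]\frac{u^{m-1}}{1-u}\dd u
 <\int_0^1\Big[\Big(\frac{1+x}{1+xu}\Big)^{1/2}-1\Big]\frac{u^{-1/2}}{1-u}\dd u .
\]
With $w=u/(1-u)$ and $\chi(w)=\sqrt{w/(1+w)}$, the last integral is $\int_0^\infty(\chi((1+x)w)-\chi(w))\,\mathrm dw/w=\log(1+x)$. Hence $\Delta(x)>0$.

\emph{Case $1<m\le\frac32$.} Put $y=x/(1+x)$. By concavity of $t\mapsto t^{m-1}$ and the inequality $\log(1/u)\le(1-u)/\sqrt u$,
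\begin{align*}
 \frac{g(x/u)}{g(x)}-1&=\Big(1+y\,\frac{1-u}u\Big)^{m-1}-1\le(m-1)\,y\,\frac{1-u}{u},\\
 1-\frac{g(xu)}{g(x)}&=1-(1-y+yu)^{m-1}\le y(1-u^{m-1})\le(m-1)\,y\,\frac{1-u}{\sqrt u}.
\end{align*}
Integration gives
\[
 \frac{2\cU_\gamma g(x)}{g(x)}\le\frac{4(m-1)}{4m-3}\,y\le\frac23y,\qquad
 \frac{\cD_\gamma g(x)}{g(x)}\le\frac{m-1}{2m-1}\,y\le\frac14y .
\]
Also $\cD_mg\ge\cD_\gamma g$, because $g$ is increasing and $m<\gamma$. Therefore $\Delta(x)/g(x)\ge\log(1+x)-\frac{11}{12}y$, which is positive since $\log(1+x)\ge y$.

\emph{Case $m>\frac32$.} With $w=1-u$ and $\chi(w)=(1-w)_+^{m-1}$,
\[
 \frac{\cU_mg(x)}{g(x)}=\int_0^1\Big[\chi\Big(\frac w{1+x}\Big)-\chi(w)\Big]\frac{\mathrm dw}w
 <\int_0^\infty\Big[\chi\Big(\frac w{1+x}\Big)-\chi(w)\Big]\frac{\mathrm dw}w=\log(1+x).
\]
Consequently, with $b=m-\frac12$,
\[
 \Delta(x)>(\cU_m+\cD_m)g(x)-2(\cU_\gamma+\cD_\gamma)g(x)=\int_0^1\delta(u)\big(u^{b-1}-2u^{2b-1}\big)\dd u,
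\]
where $\delta(u)=(g(x/u)-g(xu))/\varepsilon$ and $\varepsilon=u^{-1/2}-u^{1/2}$. By \eqref{eq:sqrt} it suffices to show that $\delta$ is nonincreasing. Define $P,t>0$ by
\[
 1+x/u=Pe^{2t},\qquad 1+xu=Pe^{-2t}.
\]
Then $P^2=(1+x)^2+x\varepsilon^2$, and both $P$ and $t$ decrease in $u$. With $r=2m-2>1$,
\[
 \delta(u)=\frac{2\sqrt P\sinh t}{\varepsilon}\cdot P^{(r-1)/2}\cdot\frac{\sinh(rt)}{\sinh t}.
\]
The last two factors decrease in $u$. So does the first, because $4P\sinh^2t=2+2x+x\varepsilon^2-2P$ shows that its square is $x-2x/(1+x+P)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nu}}]
Let $B^*\sim\beta(a+\frac12,a)$ and $D\sim\beta'(\frac12,\gamma)$ be independent, and define the positive linear operator
\[
 \cM\phi(h)=\frac{d(a)}{\pi d(b)}\,\sqrt h\int_0^1\E\,\phi(hv^2B^*D)\dd v .
\]
The density of $B^*$ is that of $B$ multiplied by $\sqrt x/d(a)$. Hence Lemma~\ref{lem:fact} and \eqref{eq:K3} give
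\[
 J=\cM g,\qquad g(x)=(1+x)^{m-1}.
\]
For $p=1$ this is the expectation formula of \cite{Fuchs}.

The function $g$ satisfies \eqref{eq:dom} with $q=\max\{m-1,0\}<\gamma$, and $D$ has finite moments of all positive orders below $\gamma$. Differentiating $g$ or the two densities in their parameters only adds logarithmic factors. So $\cM g(h)$ is continuously differentiable in $(a,b,\gamma,m)$, regarded as independent variables near their actual values, and the interchanges of integrals below are justified. The derivatives of $a,b,m,\gamma$ with respect to $\nu/2$ are $1,1,1,2$. With $\ell=(\log d)'$, Lemma~\ref{lem:diff} yields
\begin{equation}\label{eq:dJ}
 2\,\partial_\nu J=(\ell(a)-\ell(b))J+\cM\big[g\log(1+\cdot)+(\cD_{a+1/2}-2\cD_{2a+1/2})g-2\cU_\gamma g\big].
\end{equation}

For $0<u<1$ we have
\[
 J(h)-J(hu)=(1-\sqrt u)J(h)+\sqrt u\,\cM[g-g(u\,\cdot)](h).
\]
It follows that $\cD_cJ=(\psi(c+\frac12)-\psi(c))J+\cM\cD_{c+1/2}g$ for every $c>0$. Put $\cL_c=\cD_c-2\cD_{2c}$. Since $\ell(c)=\psi(c+\frac12)-\psi(c)-2\psi(2c+\frac12)+2\psi(2c)$, we obtain
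\[
 \cL_cJ=\ell(c)J+\cM\big[(\cD_{c+1/2}-2\cD_{2c+1/2})g\big].
\]
Use this for $c=a$ and $c=b$ in \eqref{eq:dJ}. As $b+\frac12=m$ and $2b+\frac12=\gamma$, the result is
\[
 2\,\partial_\nu J=(\cL_aJ-\cL_bJ)+\cM\Delta .
\]
The last term is positive by Lemma~\ref{lem:pos}. Further, $\cL_cJ(h)$ is the left-hand side of \eqref{eq:sqrt} with $\delta(u)=(J(h)-J(hu))/(1-u)$. This $\delta$ is bounded and nonincreasing, because $J$ is increasing and concave by Lemma~\ref{lem:K}. Since $a\le b$, we get $\cL_aJ\ge\cL_bJ$. Hence $\partial_\nu\xi_p=-3\,\partial_\nu J<0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:other} and Remark~\ref{rem:ccx}(ii)}]
The dependence on $\rho^2=1-h$ is given by Lemma~\ref{lem:K}. Continuity and the limit at $\rho=1$ follow from \eqref{eq:arcsin}.

Consider the standard model with $p+1$ predictors $(\XX,X_{p+1})$. Dropping $X_{p+1}$ gives the standard model with $p$ predictors and the same $\nu$ and $\rho$, and $F(y\mid\XX)=\E[F(y\mid\XX,X_{p+1})\mid\XX]$. By Proposition~\ref{prop:cond}, $F(y\mid\XX,X_{p+1})$ is strictly monotone in $|X_{p+1}|$ when $y\ne\rho X_1$. Hence
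\begin{equation}\label{eq:gain}
 \Var F(y\mid\XX)<\Var F(y\mid\XX,X_{p+1})
\end{equation}
unless $y=\rho=0$. Integration over $y$ gives $\xi_p<\xi_{p+1}$.

Finally, $X_1^2/(1+|\XX|^2)=N_1^2/(S+|\NN|^2)\sim\beta(\frac12,\frac{n-1}2)$. So by Proposition~\ref{prop:cond}, $\Var F(0\mid\XX)$ depends on $(\nu,p)$ only through $\nu+p$. By \eqref{eq:gain} with $y=0$ and $\rho>0$, it increases strictly when $\nu+p$ increases by one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:limits} and Corollary~\ref{cor:bounds}}]
The variable $U_\nu$ is symmetric, takes values in $(-1,1)$, and has $\E U_\nu^2=1/(\nu+1)$. It therefore converges in law to $0$ as $\nu\to\infty$ and to a random sign as $\nu\to0$. The symmetric variable $T_n$ converges in law to $0$ as $n\to\infty$ and to $T_p$ as $n\to p$. All limits now follow from \eqref{eq:arcsin} and \eqref{eq:nu0}, since $\re\arcsin$ is bounded and continuous. The proof of Theorem~\ref{thm:arcsin} shows that \eqref{eq:nu0} for $p=2$ equals $1-\frac32K_1(h)$, and $K_1(s)=\sqrt s/2$ by \eqref{eq:K2}.

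The first assertion of the corollary follows from Theorem~\ref{thm:nu} and these limits. For the last one, note that $\xi_p(0,\rho)$ is nondecreasing in $p$ by Proposition~\ref{prop:other}, and take the union of the intervals $(\xiG(\rho),\xi_p(0,\rho))$.
\end{proof}

\section{Proofs of Section~\ref{sec:ell}}\label{sec:proofE}

We work with the standard form \eqref{eq:standard} and write $\rho=\cos\theta$ and $h=\sin^2\theta$ with $0<\theta\le\pi/2$. The common density of $X_1$, $Z$ and $Y$ is denoted by $f$. As in \cite{AFcont}, we use a conditionally independent copy: let $Z'$ be such a copy of $Z$ given $\XX$. Let $\tilde Y$ have distribution function $F$ and be independent of all other variables.

\begin{lemma}\label{lem:max}
With $M=\max\{|Z|,|Z'|\}$, we have $\xi(Y,\XX)=1-\frac32\,\PP\big(|\tilde Y-\rho X_1|<\sqrt h\,M\big)$.
\end{lemma}

\begin{proof}
Put $w=(\tilde Y-\rho X_1)/\sqrt h$. The conditional law of $Z$ given $\XX$ is symmetric, and almost surely it has no atom at $w$, since $F$ is continuous. Hence $|2F(\tilde Y\mid\XX)-1|=\PP(|Z|\le|w|\mid\XX,\tilde Y)$, and
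\[
 4F(\tilde Y\mid\XX)\big(1-F(\tilde Y\mid\XX)\big)=1-\PP(|Z|\le|w|\mid\XX,\tilde Y)^2=\PP(M>|w|\mid\XX,\tilde Y).
\]
Take expectations and use \eqref{eq:xi}.
\end{proof}

The case $p=1$ of Theorem~\ref{thm:ellmono} needs two further lemmas. Both concern the unnormalized arcsine densities
\[
 k_s(x)=(s^2-x^2)^{-1/2}\,\ind_{\{|x|<s\}},\qquad s>0 .
\]
The first uses the fact that a half derivative satisfies a chain rule inequality for concave functions, an idea familiar from C\'ordoba and C\'ordoba \cite{CC}.

\begin{lemma}\label{lem:mix}
Let $\mu_-$ be a finite measure on $(0,1]$ and $\mu_+$ a nonzero finite measure on $[1,\infty)$, and put $f_\pm=\int k_s\,\mu_\pm(\mathrm ds)$. Then $f_-/(f_-+f_+)$ is the almost everywhere limit on $(-1,1)$ of functions $\sigma_j$ with values in $[0,1]$ that have the form $\sigma_j=\int k_q\,\eta_j(\mathrm dq)$, with positive measures $\eta_j$ on $(0,1)$.
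\end{lemma}

\begin{proof}
Use the variable $u=1-x^2$, in which $k_s=(u-(1-s^2))_+^{-1/2}$. Then $f_-$ is the convolution of $u_+^{-1/2}$ with a finite measure on $[0,1)$, and $f_+$ is positive, smooth and decreasing for $u>0$. Convolve $f_-$ with a smooth probability density supported in $[1/j,2/j]$. This gives smooth functions $\phi_j=u_+^{-1/2}*\ell_j$, where $\ell_j\ge0$ is smooth and vanishes on $(-\infty,1/j]$. They converge to $f_-$ in $L^1(0,1)$, and hence almost everywhere along a subsequence. Put
\[
 \sigma_j(u)=\frac{\phi_j(u)}{\phi_j(u)+f_+(u+1/j)}\quad(u\ge0),\qquad \sigma_j(u)=0\quad(u<0).
\]
These functions are smooth, take values in $[0,1]$, and have the required limit along the subsequence.

For a smooth $\phi$ vanishing on $(-\infty,0]$, Abel's inversion formula states that $\phi=u_+^{-1/2}*\partial^{1/2}\phi$, where
\[
 \partial^{1/2}\phi(u)=\frac1\pi\int_0^u\frac{\phi'(v)}{\sqrt{u-v}}\dd v=\frac1{2\pi}\int_{-\infty}^u\frac{\phi(u)-\phi(v)}{(u-v)^{3/2}}\dd v .
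\]
Likewise $\partial^{1/2}\phi_j=\ell_j$. Fix $u>0$ and consider the increasing concave function $\chi(t)=t/(t+f_+(u+1/j))$ on $[0,\infty)$. Since $f_+$ is decreasing, $\sigma_j(v)\le\chi(\phi_j(v))$ for all $v\le u$, with equality at $v=u$. Therefore
\[
 \sigma_j(u)-\sigma_j(v)\ge\chi'(\phi_j(u))\,\big(\phi_j(u)-\phi_j(v)\big),
\]
and integration gives $\partial^{1/2}\sigma_j(u)\ge\chi'(\phi_j(u))\,\ell_j(u)\ge0$. We take $\eta_j$ to be the image of $\partial^{1/2}\sigma_j(v)\dd v$ on $(0,1)$ under $v\mapsto\sqrt{1-v}$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $q,s\in(0,1)$ and $0<t<\pi/2$, and put $\Lambda(\beta)=k_q(\cos(\beta+t))\,k_s(\cos\beta)\,|\sin\beta|$. Then
\[
 \int_{-t}^0\Lambda(\beta)\dd\beta\le\int_0^{\pi-t}\Lambda(\beta)\dd\beta .
\]
\end{lemma}

\begin{proof}
As $\Lambda$ has period $\pi$, the left-hand side is the integral over $(\pi-t,\pi)$. Write $q=\cos\eta$ with $0<\eta<\pi/2$. If $\eta\ge t$, the left-hand side vanishes, so let $\eta<t$. For $\beta\in(0,\pi)$ substitute $x=-\cot\beta$, and put
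\[
 L=\frac{s}{\sqrt{1-s^2}},\qquad x_1=\cot(t+\eta),\qquad x_2=\cot(t-\eta).
\]
Then $x_1<\cot t<x_2$, and $|x_1|<x_2$ because $t<\pi/2$. Moreover,
\begin{align*}
 s^2-\cos^2\beta&=(1-s^2)\,(L^2-x^2)\sin^2\beta,\\
 q^2-\cos^2(\beta+t)&=\sin(t+\eta)\sin(t-\eta)\,(x-x_1)(x-x_2)\sin^2\beta .
\end{align*}
The point $\beta=\pi-t$ corresponds to $x=\cot t$. So the left-hand side vanishes unless $x_2<L$, which we now assume. Up to a common positive factor, the two sides are the integrals of
\[
 \frac1{\sqrt{1+x^2}}\cdot\frac{\mathrm dx}{\sqrt{(L^2-x^2)(x-x_1)(x-x_2)}}
\]
over $(x_2,L)$ and over $(-L,x_1)$, respectively. Set $x=L\tanh w$ and $x_i=L\tanh w_i$, so that $|w_1|<w_2$. The second factor becomes a constant multiple of $\mathrm dw/\sqrt{\sinh(w-w_1)\sinh(w-w_2)}$. Write $w=w_2+y$ on the left and $w=w_1-y$ on the right, with $y>0$. Then the second factors of the two integrals coincide. The first factor is decreasing in $|w|$, and $|w_1-y|\le w_2+y$. This proves the inequality.
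\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ellmono}}]
\emph{The case $p\ge2$.} The density $f$ is a mixture of densities proportional to $(r^2-x^2)^{(p-2)/2}$ on $(-r,r)$. It is thus even, nonincreasing on $(0,\infty)$, and positive on $(-L,L)$, where $L\le\infty$ is the essential supremum of $R_0$. Hence $F(c+w)-F(c-w)$ is nonincreasing in $c\ge0$ for each $w>0$. Let $\rho_1<\rho_2$ and $h_i=1-\rho_i^2$. Almost surely,
\begin{align*}
 &F(\rho_2|X_1|+\sqrt{h_2}M)-F(\rho_2|X_1|-\sqrt{h_2}M)\\
 &\qquad\le F(\rho_1|X_1|+\sqrt{h_2}M)-F(\rho_1|X_1|-\sqrt{h_2}M)\\
 &\qquad<F(\rho_1|X_1|+\sqrt{h_1}M)-F(\rho_1|X_1|-\sqrt{h_1}M).
\end{align*}
The last step is strict because $M>0$ and $\rho_1|X_1|-\sqrt{h_2}M\in(-L,L)$. Lemma~\ref{lem:max} completes this case.

\emph{The case $p=1$: a formula for the derivative.} Let $\mu$ be the law of $R_0$. The pair $(R_0,X)$ has law $\pi^{-1}k_r(x)\,\mu(\mathrm dr)\dd x$, and $f=\pi^{-1}\int k_s\,\mu(\mathrm ds)$. Define the even function
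\[
 \sigma_r(x)=\PP(R_0<r\mid X=x)+\tfrac12\PP(R_0=r\mid X=x)=\frac{\int k_s(x)\,\mu_-(\mathrm ds)}{\int k_s(x)\,\mu(\mathrm ds)},
\]
where $\mu_-$ is the restriction of $\mu$ to $(0,r)$ plus half of its atom at $r$. Since $Z$ and $Z'$ are conditionally independent and identically distributed,
\[
 \E\phi(X,M)=2\,\E[\phi(X,|Z|)\,\sigma_{R_0}(X)]
\]
for bounded $\phi$. Write $(X,|Z|)=R_0(\cos\alpha,\sin\alpha)$ with $\alpha$ uniform on $(0,\pi)$. Then $\rho X\pm\sqrt h|Z|=R_0\cos(\alpha\mp\theta)$, and Lemma~\ref{lem:max} gives
\[
 1-\xi=\frac3\pi\int\!\!\int_0^\pi\sigma_r(r\cos\alpha)\big[F(r\cos(\alpha-\theta))-F(r\cos(\alpha+\theta))\big]\dd\alpha\,\mu(\mathrm dr).
\]
Put $A_r(\beta)=r\sin\beta\,f(r\cos\beta)$. The integral of $|A_r|$ over any interval of length $\pi$ is at most one. The bracket above equals $\int_0^\theta(A_r(\alpha-t)+A_r(\alpha+t))\dd t$, and the substitution $\alpha\mapsto\pi-\alpha$ shows that both terms contribute equally. Thus
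\[
 1-\xi=\frac6\pi\int_0^\theta\!\!\int\Psi_r(t)\,\mu(\mathrm dr)\dd t,\qquad \Psi_r(t)=\int_0^\pi\sigma_r(r\cos\alpha)A_r(\alpha-t)\dd\alpha .
\]
It remains to prove that $\Psi_r(t)>0$ for $0<t<\pi/2$ and $\mu$-almost every $r$.

\emph{The case $p=1$: positivity.} For $\mu$-almost every $r$ we have $\mu([r,\infty))>0$ and $\mu((r-\varepsilon,r])>0$ for all $\varepsilon>0$. Fix such an $r$ and rescale so that $r=1$. Then $\sigma:=\sigma_r$ is positive almost everywhere on $(-1,1)$, and it has the form considered in Lemma~\ref{lem:mix} with $\mu_+=\mu-\mu_-$. By Fubini's theorem,
\[
 \pi\Psi_r(t)=\int I(s)\,\mu(\mathrm ds),\qquad I(s)=\int_0^\pi\sigma(\cos\alpha)A^s(\alpha-t)\dd\alpha,\qquad A^s(\beta)=k_s(\cos\beta)\sin\beta .
\]

Let $s\ge1$. Then $A^s(\beta)=\sin\beta/\sqrt{s^2-1+\sin^2\beta}$ is an odd nondecreasing function of $\sin\beta$. Since
\[
 \sin(\alpha-t)+\sin(\alpha+t)=2\sin\alpha\cos t>0,
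\]
the sum $A^s(\alpha-t)+A^s(\alpha+t)$ is nonnegative for almost all $\alpha\in(0,\pi)$. It is positive for $t<\alpha<\pi-t$. By the symmetry $\alpha\mapsto\pi-\alpha$, its integral against $\sigma(\cos\alpha)$ is $2I(s)$. Hence $I(s)>0$.

Let $s<1$. Integrate the inequality of Lemma~\ref{lem:elliptic}, with $\beta=\alpha-t$, against the measure $\eta_j(\mathrm dq)$ of Lemma~\ref{lem:mix}. This gives
\[
 \int_0^t\sigma_j(\cos\alpha)\,|A^s(\alpha-t)|\dd\alpha\le\int_t^\pi\sigma_j(\cos\alpha)\,A^s(\alpha-t)\dd\alpha .
\]
As $0\le\sigma_j\le1$ and $A^s$ is integrable over a period, dominated convergence yields $I(s)\ge0$.

Since $\mu([1,\infty))>0$, we conclude that $\Psi_r(t)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ellupper}}]
\emph{The elliptical bound.} Write $(X_1,|Z|)=R(\cos\alpha,\sin\alpha)$, where $\alpha$ is uniform on $(0,\pi)$ and independent of $R$. Then
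\begin{align*}
 \Pi(\theta):=\PP\big(|\tilde Y-\rho X_1|<\sqrt h|Z|\big)
 &=\frac1\pi\,\E\int_0^\pi\big[F(R\cos(\alpha-\theta))-F(R\cos(\alpha+\theta))\big]\dd\alpha\\
 &=\frac2\pi\int_0^\theta\PP(|\tilde Y|<R\cos t)\dd t .
\end{align*}
So $\Pi$ is concave on $[0,\pi/2]$, with $\Pi(0)=0$ and $\Pi(\pi/2)=\PP(|\tilde Y|<|Z|)=\frac12$. Hence $\Pi(\theta)\ge\theta/\pi$. Since $M\ge|Z|$, Lemma~\ref{lem:max} gives
\[
 \xi\le1-\frac32\Pi(\theta)\le1-\frac{3\theta}{2\pi}=\frac14+\frac3{2\pi}\arcsin\rho .
\]

\emph{The bound for scale mixtures.} Let $\tilde V$ be the scale variable of $\tilde Y$, and put $B=V^2/(V^2+\tilde V^2)$, so that $\E B=\frac12$. Let $Y'$ be a conditionally independent copy of $Y$ given $(\XX,V)$. Given $(V,\tilde V)$, the differences $Y-\tilde Y$ and $Y'-\tilde Y$ are centered Gaussian with correlation $1-hB$. They have opposite signs with conditional probability $\pi^{-1}\arccos(1-hB)$. By Jensen's inequality and \eqref{eq:xi},
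\begin{equation}\label{eq:mixbound}
 \xi(Y,\XX)\le\xi(Y,(\XX,V))=1-\frac3\pi\,\E\arccos(1-hB).
\end{equation}
The function $s\mapsto\arccos(1-s)$ is concave on $[0,1]$ and vanishes at $0$. Thus $\arccos(1-hB)\ge B\arccos(\rho^2)$, and the right-hand side of \eqref{eq:mixbound} is at most $\frac14+\frac3{2\pi}\arcsin(\rho^2)$.

\emph{Sharpness.} Let $(\XX,Z)=V(\XX^0,Z^0)$, where $V$ is uniform on $\{L,L^2,\dots,L^k\}$ and the independent vector $(\XX^0,Z^0)$ is either uniform on the unit sphere or standard normal. We let $L\to\infty$ first and then $k\to\infty$.

On the event $L^{-1/2}<|\XX^0|<L^{1/2}$, whose probability tends to one, $V$ equals the element $\phi(\XX)$ of $\{L,\dots,L^k\}$ closest to $|\XX|$ on the logarithmic scale. Conditional expectation is the best approximation in $L^2$, so
\begin{align*}
 \xi(Y,(\XX,V))-\xi(Y,\XX)&=6\int\E\big(F(y\mid\XX,V)-F(y\mid\XX)\big)^2\dd F(y)\\
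 &\le6\,\PP(V\ne\phi(\XX))\longrightarrow0 .
\end{align*}
It is therefore enough to consider $\xi(Y,(\XX,V))$.

In the spherical case, $|Z|$ is a function of $(\XX,V)$, and the proof of Lemma~\ref{lem:max} gives $\xi(Y,(\XX,V))=1-\frac32\Pi(\theta)$. Since $R\le V$,
\[
 \PP(|\tilde Y|<R\cos t)\le\PP(\tilde V\le V)+\PP(|Z^0|<1/L)\longrightarrow\frac{k+1}{2k}.
\]
Hence $\liminf_{L\to\infty}\xi(Y,\XX)\ge1-\frac{3\theta}{2\pi}(1+\frac1k)$.

In the Gaussian case, $B$ converges in law to a variable that equals $\frac12$ with probability $1/k$ and is otherwise equally likely to be $0$ or $1$. As $k\to\infty$, the right-hand side of \eqref{eq:mixbound} then tends to $1-\frac3{2\pi}\arccos(\rho^2)$. Both bounds are thus approached.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:notmin}}]
For $i\in\{1,s\}$, let $\E_i$, $F_i$, $F_i(y\mid\cdot)$ and $\varphi_i$ denote the expectation, the distribution function of $Y$, its conditional distribution function, and the density of $\XX$ when $(\XX,Z)\sim N(\mathbf0,iI)$. Symbols without index refer to the mixture. Then
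\[
 F(y\mid\XX)-F_1(y\mid\XX)=w_\varepsilon(\XX)\big(F_s(y\mid\XX)-F_1(y\mid\XX)\big),\qquad
 w_\varepsilon=\frac{\varepsilon\varphi_s}{(1-\varepsilon)\varphi_1+\varepsilon\varphi_s}.
\]
For fixed $s$, dominated convergence gives $\E w_\varepsilon(\XX)^2=\varepsilon\int w_\varepsilon\varphi_s=o(\varepsilon)$. By orthogonality of conditional expectation,
\begin{align*}
 \E\big[F(y\mid\XX)(1-F(y\mid\XX))\big]
 &=\E\big(\ind_{\{Y\le y\}}-F_1(y\mid\XX)\big)^2-\E\big(F(y\mid\XX)-F_1(y\mid\XX)\big)^2\\
 &=\E\big(\ind_{\{Y\le y\}}-F_1(y\mid\XX)\big)^2+o(\varepsilon),
\end{align*}
uniformly in $y$. Put $Q_{i,j}=\int\E_i(\ind_{\{Y\le y\}}-F_1(y\mid\XX))^2\dd F_j(y)\ge0$. By \eqref{eq:xi},
\[
 \xi(Y,\XX)=\xiG(\rho)-6\varepsilon\,\big(Q_{s,1}+Q_{1,s}-2Q_{1,1}\big)+o(\varepsilon).
\]
By \eqref{eq:gauss}, $2Q_{1,1}=\frac1\pi\arccos\frac{1+\rho^2}2$. With $\Phi$ the standard normal distribution function, and since $\rho>0$,
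\[
 Q_{s,1}=\int\E_1\Big(\ind_{\{\sqrt sY\le y\}}-\Phi\Big(\frac{y-\rho\sqrt sX_1}{\sqrt h}\Big)\Big)^2\dd\Phi(y)
 \ \xrightarrow[s\to\infty]{}\ \E_1\big(\ind_{\{Y<0\}}-\ind_{\{X_1<0\}}\big)^2=\frac{\arccos\rho}{\pi}.
\]
As $\rho<(1+\rho^2)/2$, this limit exceeds $2Q_{1,1}$. Hence $Q_{s,1}+Q_{1,s}-2Q_{1,1}>0$ for all large $s$, and the theorem follows.
\end{proof}

\end{document}
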